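\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[comma]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\N}{\mathsf{N}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{He}

\title[Power envelope for independence]{Asymptotic power envelope of tests for independence in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider testing the independence of $m$ normal variables from $n$ samples. We study the largest power against a given correlation matrix $\R$ among tests that are unaffected by relabeling and rescaling the variables. The matrix $\R$ is arbitrary, and $m,n\to\infty$ at any relative rate. We show that, along subsequences, this power envelope follows an explicit normal curve up to a critical sample size and equals one beyond it. The curve depends on $\R$ only through power sums of its entries, its rows and its eigenvalues. It is attained by explicit statistics, and also by rank tests. When $m/n$ is bounded, we locate the critical sample size for every $\R$ within a factor of order $\log m$. We also characterize the subcritical alternatives against which Rao's score test is asymptotically most powerful invariant.
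\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_{pi})$ be an $m\times n$ matrix whose columns are independent copies of a centered normal vector with unknown variances and correlation matrix $\R=(\rho_{pq})$. For the hypothesis
\[
H_0:\R=\Id_m,
\]
\citet{Schott} proposed Rao's score statistic $T=\sum_{p<q}\hat\rho_{pq}^2$, where the $\hat\rho_{pq}$ are the sample correlations. For bounded $m/n$, \citet{LS} computed its worst-case power over $\|\R-\Id_m\|_F\geq b\sqrt{m/n}$, and concluded from a lower bound of \citet{CaiMa} that it is rate optimal. A worst-case result does not tell us how much power is available against a particular $\R$, which statistic delivers it, or how much $T$ loses. These questions are the subject of this paper.

Call a function of $X$ \emph{invariant} if it is unchanged when the rows of $X$ are permuted or multiplied by nonzero constants. These are the natural symmetries of $H_0$. The statistic $T$, the maximum statistic of \citet{CaiJiang}, the likelihood ratio statistic and all spectral statistics of the sample correlation matrix are invariant. Fix $\alpha\in(0,1)$. Our object is the \emph{power envelope}
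\[
\beta_n(\R):=\sup\{\E_\R[\phi]:\ \phi\text{ is an invariant test with }\E_0[\phi]\leq\alpha\},
\]
where $\E_0$ refers to $H_0$. We assume nothing about the rank, sparsity or eigenvectors of $\R$. Our main theorem is a dichotomy. Either a slightly larger sample allows consistent detection, or $\beta_n(\R)$ is asymptotically given by an explicit formula. In the second case an optimal test can always be assembled from three families of statistics, which examine the entries, the rows and the spectrum of the sample correlation matrix. Rao's statistic is the lowest order member of all three.

Earlier exact results of this type concern special alternatives. \citet{OMH13,OMH14} found the envelope of rotation invariant tests against finitely many spikes. \citet{BM} and \citet{EJ} treated other priors on the spikes, the former by means of cycle statistics. \citet{HPT} showed that, when $m/n$ has a positive limit, a Frobenius test maximizes the power averaged over a Gaussian orthogonal ensemble of directions. Minimax results are available for classes such as ellipsoids \citep{BZ} and sparse matrices \citep{CaiWu}. We know of no earlier determination of the envelope at a general correlation matrix.

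Several ideas in our proof have precedents. \citet{NW}, building on \citet{NR}, obtained a dichotomy of the same shape for additive Gaussian models under two hypotheses, which they verified for the spiked Wigner model. Like them, we use that noise damps polynomials of high degree. Here the noise comes from discarding samples, and no hypotheses on the alternative are needed. Expansions indexed by graphs go back to \citet{Janson94}, and our entrywise statistics are those of \citet{He}. For an arbitrary planted subgraph, \citet{YZZ} showed that stars are optimal for strong separation among polynomials of constant degree, and \citet{EH} studied detection thresholds. Our list of relevant graphs was suggested by the representation theorems in \citet{Kallenberg} and the limit laws of \citet{BMM}.

\section{Notations and main results}\label{sec:main}

We consider sequences $(m,n,\R)$ with $m,n\to\infty$, and allow $\R$ to be singular. By invariance we may take all variances to be one. Put
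\[
\Delta:=\R-\Id_m,\qquad A:=\sqrt n\,\Delta,\qquad n_\tau:=\lceil\tau n\rceil\quad(\tau>0).
\]
We write $X_p$ for the $p$th row of $X$, $[m]=\{1,\dots,m\}$ and $(m)_k=m!/(m-k)!$. The standard normal tail is $\bar\Phi$, and $z_\alpha=\bar\Phi^{-1}(\alpha)$. For matrices, $\|\cdot\|$ is the operator norm, $\|B\|_4^4=\tr(B'B)^2$, $\langle B,C\rangle=\tr B'C$, and $|B|$ is the entrywise absolute value.

Let $\err_n(\R)$ be the infimum of $\E_0[\phi]+\E_\R[1-\phi]$ over invariant tests based on $n$ samples. The sequence is \emph{subcritical} if
\[
\liminf\err_{n_\tau}(\R)>0\quad\text{for some }\tau>1 .
\]

An \emph{even graph} $H=(V,E)$ is a finite loopless multigraph whose degrees are all even and positive. We identify isomorphic graphs. The endpoints of $a\in E$ are $a^-$ and $a^+$, and $\aut(H)$ counts the pairs of permutations of $V$ and $E$ that preserve incidence. A \emph{star} is an even graph in which some vertex meets every edge. A double edge counts both as a star and as a cycle. Let $\cH$ be the set of all stars and cycles. Define
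\[
t_H(A):=m^{-|V|/2}\sum_{\varphi:V\to[m]}\ \prod_{a\in E}A_{\varphi(a^-)\varphi(a^+)} .
\]
This is an integral with respect to the measure $\nu$ that puts mass $m^{-1/2}$ at each point of $[m]$. Let $d_k(p):=\int A_{pq}^{2k}\,d\nu(q)$. For $H\in\cH$, the number $t_H(A)$ is one of
\begin{equation}\label{three}
\frac1m\sum_{p,q}A_{pq}^{2k},\qquad \int d_{k_1}\cdots d_{k_j}\,d\nu,\qquad \frac{\tr A^k}{m^{k/2}} .
\end{equation}
These are the power sums of entries, rows and eigenvalues. To define their sample versions, let
\begin{equation}\label{Psi}
\psi_{H,\varphi}:=\frac1{\sqrt{(n)_{|E|}}}\sum_{\iota}\prod_{a\in E}X_{\varphi(a^-)\iota(a)}X_{\varphi(a^+)\iota(a)},\qquad
\Psi_H:=\frac1{\sqrt{(m)_{|V|}}}\sum_\varphi\psi_{H,\varphi},
\end{equation}
where $\iota:E\to[n]$ and $\varphi:V\to[m]$ are injective. Let $\hat X$ have rows $\sqrt n X_p/\|X_p\|$. Then $T_H:=\Psi_H(\hat X)$ is invariant.

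\begin{theorem}[Main result: power envelope]\label{thm:main}
Let $m,n\to\infty$, with no restriction on $m/n$, and let $(m,n,\R)$ be subcritical. Then each $t_H(A)$ is bounded. Along any subsequence on which $t_H(A)\to\theta_H$ for all $H\in\cH$, the following hold.
\begin{enumerate}
\item The series $\sigma^2:=\sum_{H\in\cH}\theta_H^2/\aut(H)$ is finite, and
\[
\beta_n(\R)\longrightarrow\bar\Phi(z_\alpha-\sigma).
\]
\item The statistics $T_H$, $H\in\cH$, are asymptotically independent and normal with variances $\aut(H)$. Their limiting means are $0$ under $H_0$ and $\theta_H$ under $\R$.
\end{enumerate}
\end{theorem}

If $\sigma>0$, it follows that the envelope is attained by rejecting when
\begin{equation}\label{test}
\sum_{H\in\cH:\ |E|\leq k}\frac{\theta_HT_H}{\aut(H)}>\sigma z_\alpha,
\end{equation}
with $k\to\infty$ slowly enough. Varying the sample size gives a statement with no hypothesis at all.

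\begin{corollary}\label{cor:curve}
Every sequence $(m,n,\R)$ has a subsequence along which, for some $\tau_*\in[0,\infty]$,
\[
\beta_{n_\tau}(\R)\longrightarrow
\begin{cases}\bar\Phi(z_\alpha-\sigma(\tau))<1,&0<\tau<\tau_*,\\ 1,&\tau>\tau_*,\end{cases}
\qquad \sigma(\tau)^2:=\sum_{H\in\cH}\frac{\tau^{|E|}\lim t_H(A)^2}{\aut(H)} .
\]
\end{corollary}

Our second theorem locates the critical sample size. For an $m\times m$ matrix $B$ and nonempty $S\subset[m]$, let $B_{SS}$ be the principal submatrix and $B_{\cdot S}$ the submatrix of columns indexed by $S$. Define the norms
\[
\N_1(B):=\max_S\frac{\|B_{SS}\|_F}{|S|^{1/2}},\qquad \N_2(B):=\max_S\frac{\|B_{\cdot S}\|_4}{(m|S|)^{1/4}},
\]
and put $n_*(\R):=\max\{\N_1(\Delta),\N_2(\Delta)\}^{-2}$.

\begin{theorem}[Critical sample size]\label{thm:loc}
Suppose $m/n\leq\kappa<\infty$.
\begin{enumerate}
\item For every $K$ there is $\delta=\delta(K,\kappa)>0$ such that the sequence is subcritical if $\N_1(A)\leq K$ and $\N_2(A)\leq\delta$. In particular, it is subcritical if $n\leq c\,n_*(\R)$ for a certain $c=c(\kappa)>0$.
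\item If $n/(n_*(\R)\log m)\to\infty$, then $\err_n(\R)\to0$.
\end{enumerate}
\end{theorem}

The hypothesis of (i) is often easy to check, since
\begin{equation}\label{easy}
\N_1(A)^2\leq\max_p\sum_qA_{pq}^2,\qquad \N_2(A)^4\leq\frac{\|A\|^2}{m}\max_p\sum_qA_{pq}^2 .
\end{equation}
Rao's test rejects when $\frac nm\big(T-\frac{m(m-1)}{2n}\big)>z_\alpha$.

\begin{corollary}[Optimality of Rao's test]\label{cor:rao}
In the setting of Theorem~\ref{thm:main}, the power of Rao's test tends to $\bar\Phi(z_\alpha-b^2/2)$, where $b^2=\lim n\|\Delta\|_F^2/m$. This equals the limit of the envelope if and only if
\begin{equation}\label{raocond}
\frac{n^2}{m}\sum_{p\neq q}\rho_{pq}^4\to0,\qquad
\frac{n^2}{m^{3/2}}\sum_p\Big(\sum_{q\neq p}\rho_{pq}^2\Big)^2\to0,\qquad
\frac nm\|\Delta\|^2\to0 .
\end{equation}
In particular, for bounded $m/n$, Rao's test is asymptotically most powerful invariant against every sequence with $n\max_p\sum_{q\neq p}\rho_{pq}^2=O(1)$, $n\max_{p\neq q}\rho_{pq}^2\to0$ and $n\|\Delta\|^2/m\to0$.
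\end{corollary}

\begin{corollary}[Unknown margins]\label{cor:rank}
In Theorem~\ref{thm:main}(ii) and in \eqref{test}, the $T_H$ can be replaced by invariant functions of the ranks within rows. Hence the envelope can still be attained when each variable has undergone an unknown increasing transformation.
\end{corollary}

Each family in \eqref{three} is needed. In the following examples $m/n$ is bounded, $\lambda>0$ is fixed, and unspecified correlations are zero. Subcriticality follows from Theorem~\ref{thm:loc}(i), for all $\lambda$ in the first example and for small $\lambda$ in the other two.
\begin{enumerate}
\item If $\rho_{pq}=\pm\lambda/\sqrt n$ on the edges of a regular graph of fixed degree $d$, then $\sigma=d\sinh(\lambda^2/2)$. Rao's test achieves only the shift $d\lambda^2/2$. Similar hyperbolic expressions are familiar from sparse normal means \citep{IS}.
\item If $\rho_{pq}=\lambda/\sqrt{mn}$ for all $p\neq q$, then $\sigma^2=-\frac12\{\log(1-\lambda^2)+\lambda^2\}$. This agrees with the envelope of \citet{OMH13} for unknown scale.
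\item Split the variables into $\sqrt m$ groups of size $\sqrt m$, and let one variable in each group have correlation $\lambda/\sqrt n$ with the rest of its group. Then $\N_1(A)^2\leq2\lambda^2$, $\N_2(A)\leq\lambda$ and $\sigma^2=e^\gamma-1+\gamma$, where $\gamma=\cosh\lambda^2-1$. The entries account for only $2\gamma$.
\end{enumerate}

Theorem~\ref{thm:main} rests on three lemmas, which are proved in the next three sections. Say that \emph{contiguity holds at} $\tau$ if $\E_0[\phi]\to0$ implies $\E_\R[\phi]\to0$ for invariant tests $\phi$ based on $n_\tau$ samples. In that case an invariant statistic that is $o_P(1)$ or $O_P(1)$ under $H_0$ remains so under $\R$.

\begin{lemma}[Zero--one law]\label{lem:01}
If contiguity fails at $\tau$, then $\liminf\err_{n_{\tau'}}(\R)=0$ for every $\tau'>\tau$.
\end{lemma}

\begin{lemma}[Limit of the likelihood ratio]\label{lem:LR}
Suppose contiguity holds at some $\tau>1$. Then $t_H(|A|)=O(1)$ for every even graph $H$. If $t_H(A)\to\theta_H$ for all such $H$, then (i) and (ii) of Theorem~\ref{thm:main} hold with $\cH$ replaced by the set of all connected even graphs.
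\end{lemma}

\begin{lemma}[Reduction to stars and cycles]\label{lem:reduce}
Let the matrices $A$ be symmetric with zero diagonal, and let $t_H(A)\to\theta_H\in\mathbb R$ for every even graph $H$. If $\sum_{H\ \mathrm{connected}}\theta_H^2/\aut(H)<\infty$, then $\theta_H=0$ for every connected $H\notin\cH$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:01}, subcriticality implies contiguity at some $\tau>1$. By Lemma~\ref{lem:LR}, any subsequence has a further one on which all $t_H(A)$ converge. On it, Lemmas~\ref{lem:LR} and~\ref{lem:reduce} give (i) and (ii). The limits depend only on $(\theta_H)_{H\in\cH}$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of the corollaries]
For Corollary~\ref{cor:curve}, take a subsequence on which $\err_{n_\tau}(\R)$ converges for all rational $\tau$ and every $t_H(A)$ converges in $[-\infty,\infty]$. Let $\tau_*$ be the infimum of the rational $\tau$ for which the first limit is zero. Since $\err_n$ is nonincreasing in $n$, consistent tests exist for $\tau>\tau_*$. For $\tau<\tau_*$, Theorem~\ref{thm:main} applies to $(m,n_\tau,\R)$.

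Corollary~\ref{cor:rank} and the first claim of Corollary~\ref{cor:rao} follow from Theorem~\ref{thm:main}(ii), contiguity and Lemma~\ref{lem:replace} below. The double edge has $\theta_H=b^2$ and $\aut(H)=4$. So Rao's test attains the envelope exactly when all other $\theta_H$ vanish. This forces \eqref{raocond}, whose first two quantities are $\int d_2\,d\nu$ and $\int d_1^2\,d\nu$, and whose third is at most $(\tr A^4/m^2)^{1/2}$.

Conversely, assume \eqref{raocond}, and recall that all the quantities in \eqref{three} are bounded. We have $d_k^2\leq d_2d_{2k-2}$ for $k\geq2$ and $d_k^2\leq d_1d_{2k-1}$ for $k\geq1$. By the Cauchy--Schwarz inequality, $\int d_k\,d\nu\to0$ for $k\geq2$ and $\int d_k^2\,d\nu\to0$ for $k\geq1$. One more application disposes of every star with at least three vertices. For cycles of length $k\geq3$, use $|\tr A^k|\leq\|A\|^{k-2}\|A\|_F^2$. The last claim follows from \eqref{easy} and Theorem~\ref{thm:loc}(i).
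\end{proof}

\section{The zero--one law}

We use the Wiener chaos expansion \citep{Janson97}. A square integrable function $f$ of an $m\times n'$ standard normal matrix $Z$ is an orthogonal sum of multiple Wiener integrals $I(f_j)$. The kernel $f_j$ is a symmetric tensor with $j$ slots, each a copy of $\mathbb R^m\otimes\mathbb R^{n'}$. Write $f_{<k}$ and $f_{\geq k}$ for the sums over $j<k$ and $j\geq k$. Let $Z^{[n]}$ consist of the first $n$ columns of $Z$, and let $\bar f(Z)$ be the average of $f(ZO)$ over orthogonal matrices $O$.

\begin{lemma}\label{lem:smooth}
Let $n\leq n'$ and $\gamma_k:=(n/n')^{k/2}+15k^3/n'$.
\begin{enumerate}
\item If $f=\bar f$, then $\|\E[f_{\geq k}\mid Z^{[n]}]\|_2^2\leq\gamma_k\|f\|_2^2$.
\item If $g$ is a function of $Z^{[n]}$, then $\|\bar g_{\geq k}\|_2^2\leq\gamma_k\|g\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning applies $\Id\otimes\Pi_0^{\otimes j}$ to $f_j$, where $\Pi_0$ projects $\mathbb R^{n'}$ onto its first $n$ coordinates. If $f=\bar f$, the squared norm of the result is $\langle f_j,(\Id\otimes\E\,\Pi^{\otimes j})f_j\rangle$, where $\Pi$ is a uniformly random projection of rank $n$. For $j\geq k$ we have $\Pi^{\otimes j}\preceq\Pi^{\otimes k}\otimes\Id$. So (i) reduces to $\|\E\,\Pi^{\otimes k}\|\leq\gamma_k$.

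First average $\Pi_0^{\otimes k}$ over permutations of the coordinates. The result is diagonal, and its entry at a $k$-tuple with $l$ distinct indices is at most $(n/n')^l$. Unless three indices coincide, $l\geq k/2$. The average is therefore dominated by $(n/n')^{k/2}\Id$ plus $\binom k3$ projections, each acting as $\sum_i(e_ie_i')^{\otimes3}$ on three slots. The average of this projection over rotations is
\[
\frac{\E(\zeta\zeta')^{\otimes3}}{(n'+2)(n'+4)},\qquad \zeta\sim N(0,\Id_{n'}).
\]
By Isserlis's theorem, the numerator is a sum of $15$ operators of norm at most $n'$. This proves (i). For (ii), apply (i) to $f=\bar g_{\geq k}$ in the identity $\|f\|_2^2=\E[g\,\E[f\mid Z^{[n]}]]$.
\end{proof}

The next proof restricts a function to a random circle, as \citet{Kane} did for polynomials, and then uses analyticity.

\begin{proof}[Proof of Lemma~\ref{lem:01}]
Along a subsequence there are invariant tests $\phi$ based on $n_\tau$ samples with $\E_0[\phi]\to0$ and $\E_\R[\phi]\geq c>0$. With $n'=n_{\tau'}$ samples, $\bar\phi$ is an invariant test with the same expectations. Under $\R$ it has the law of $G(Z):=\bar\phi(\R^{1/2}Z)$. Lemma~\ref{lem:smooth}(ii) gives $\limsup\|G_{\geq k}\|_2^2\leq r^{k/2}$, where $r=\tau/\tau'<1$.

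Let $\tilde Z$ be an independent copy of $Z$, and define a random function on the circle by
\[
F(s):=G(Z\cos s+\tilde Z\sin s)\in[0,1].
\]
The contribution of $G_{<k}$ is a trigonometric polynomial of degree less than $k$. Hence the Fourier coefficients of $F$ satisfy
\[
\limsup\ \E\sum_{|j|\geq k}|\hat F(j)|^2\leq r^{k/2}\quad\text{for every }k.
\]
So $F$ is tight in $L^2$ of the circle, and along a further subsequence it converges in law to some $F_\infty$ obeying the same bounds. Almost surely the coefficients of $F_\infty$ decay exponentially, so that $F_\infty$ is real analytic.

For $\eta>0$ consider the functional
\[
J_\eta(F):=\frac1{2\pi}\int_0^{2\pi}(1-F(s)/\eta)_+\,F(s+\pi/2)\,ds,
\]
which is bounded and continuous on $[0,1]$-valued functions. An analytic function either vanishes identically or has finitely many zeros. In both cases $J_\eta(F_\infty)\to0$ as $\eta\to0$. On the other hand, $F(s)$ and $F(s+\pi/2)$ are independent copies of $G$, so $\E J_\eta(F)\geq\frac c2P(G\leq\eta/2)$. We conclude that
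\[
\lim_{\eta\to0}\limsup P_\R(\bar\phi\leq\eta)=0 .
\]
The test that rejects when $\bar\phi>\sqrt{\E_0[\phi]}+1/n$ thus has power tending to one. Its size tends to zero by Markov's inequality.
\end{proof}

\section{The limit of the likelihood ratio}

We first work under $H_0$, and write $f\approx g$ if $\E_0(f-g)^2\to0$. We will briefly need even graphs with loops. For a loop, the factor $X_{pi}^2$ in \eqref{Psi} is replaced by $X_{pi}^2-1$. In all cases $\Psi_H=I(f_H)$ for the unit tensor
\[
f_H:=\big((m)_{|V|}(n)_{|E|}\big)^{-1/2}\sum_{\varphi,\iota}\ \bigotimes_{a\in E}\big(e_{\varphi(a^-)}\otimes e_{\iota(a)}\big)\otimes\big(e_{\varphi(a^+)}\otimes e_{\iota(a)}\big),
\]
which has one slot for each half-edge and is not symmetrized. Comparing Hermite monomials shows that the $\Psi_H$ are orthogonal and have norm at least one. For loopless $H$ it shows that $\E_0\Psi_H^2=\aut(H)$. Put $\Psi_\emptyset=1$.

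Let $\He_k(x;v)$ be the monic Hermite polynomial for variance $v$. It satisfies $x\He_k=\He_{k+1}+kv\He_{k-1}$, and its mean under $N(\theta,v)$ is $\theta^k$.

\begin{lemma}\label{lem:hermite}
If $H$ is the disjoint union of $k_j$ copies of $H_j$, for distinct connected even graphs $H_j$, then
\[
\Psi_H\approx\prod_j\He_{k_j}(\Psi_{H_j};\aut(H_j)).
\]
Consequently the $\Psi_H$ with $H$ connected are asymptotically independent $N(0,\aut(H))$ variables under $H_0$.
\end{lemma}

\begin{proof}
Let $H$ be connected. Split its slots into two nonempty sets, and view $f_H$ as a matrix accordingly. Up to a bounded factor, this nonnegative matrix is dominated entrywise by the one obtained without injectivity of $\varphi$ and $\iota$. The latter is a tensor product of normalized diagonal tensors, one for each vertex and one for each edge. A factor has operator norm $m^{-1/2}$ for a vertex whose slots are split, $n^{-1/2}$ for an edge whose slots are split, and $1$ otherwise. By connectedness some vertex or edge is split. Hence our matrix has operator norm $o(1)$.

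Now let $G_0,\dots,G_r$ be connected. The kernel of a disjoint union differs from the tensor product of the kernels by $o(1)$ in norm. By the product formula, $I(f_{G_0})I(f_{G_1}\otimes\dots\otimes f_{G_r})$ is the sum of the integrals of the contractions along all partial matchings between the slots of the two tensors. Suppose a matching joins $f_{G_0}$ to $f_{G_j}$, and contract these two first. By the previous paragraph the result has norm $o(1)$, unless all slots of $f_{G_0}$ are matched with all slots of $f_{G_j}$. Contracting with the other unit tensors does not increase the norm. The complete matchings sum to $\E_0[\Psi_{G_0}\Psi_{G_j}]$. With $G=G_1\sqcup\dots\sqcup G_r$, we obtain
\[
\Psi_{G_0}\Psi_G\approx\Psi_{G_0\sqcup G}+\aut(G_0)\sum_{j\geq1:\ G_j\cong G_0}\Psi_{G\setminus G_j}.
\]
This is the Hermite recursion. The first claim follows by induction and Lemma~\ref{lem:tools}(i). Taking expectations and applying the method of moments gives the second.
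\end{proof}

Fix $\tau>1$ and put $n'=n_\tau$. Given $n'$ samples, let $D$ be the positive diagonal matrix with $D_{pp}^{-2}=(n'-n)^{-1}\sum_{i>n}X_{pi}^2$, and let
\[
\tilde T_H:=\Psi_H(DX^{[n]}).
\]
This statistic is invariant. Unlike $T_H$, it is a polynomial in normal variables once we condition on $D$.

\begin{lemma}\label{lem:replace}
For loopless $H$ we have $\Psi_H\approx T_H\approx\tilde T_H\approx\E_0[\Psi_H\mid\text{ranks within rows}]$. For the double edge, $\frac12\Psi_H\approx\frac nm\big(T-\frac{m(m-1)}{2n}\big)$. If $H$ has a loop, then $\E_0[\Psi_H\mid\hat X]\approx0$.
\end{lemma}

\begin{proof}
Call a function of a set of rows \emph{degenerate} if integrating out any one of these rows gives zero. Degenerate functions of different sets are orthogonal. So if each $h_\varphi$ is a degenerate function of the rows in $\varphi(V)$, then
\[
\Big\|(m)_{|V|}^{-1/2}\sum_\varphi h_\varphi\Big\|_2\leq\sqrt{|V|!}\,\max_\varphi\|h_\varphi\|_2 .
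\]
The functions $\psi_{H,\varphi}$ and $n\hat\rho_{pq}^2-1$ are degenerate. So are the conditional expectations of $\psi_{H,\varphi}$ given $\hat X$ or given the ranks, because the conditioning acts on each row separately. For loopless $H$, so are $\psi_{H,\varphi}(\hat X)$ and $\psi_{H,\varphi}(DX^{[n]})$, because each of their terms is odd in an entry of each of its rows. It therefore suffices to prove the claims for a single $\varphi$, where $m$ plays no role.

Passing from $X$ to $\hat X$ or $DX^{[n]}$ multiplies $\psi_{H,\varphi}$ by a factor that tends to one in $L^4$. This proves $\Psi_H\approx T_H\approx\tilde T_H$. Next let $k_{uw}$ be the number of edges joining $u$ and $w$, and put $Y_{uw}=n^{-1/2}\sum_i(X_{\varphi(u)i}X_{\varphi(w)i}-1_{u=w})$. Then
\[
\psi_{H,\varphi}\approx\prod_{\{u,w\}}\He_{k_{uw}}(Y_{uw};1+1_{u=w}).
\]
This is the classical expansion of \citet{RV}. To obtain it, remove the injectivity of $\iota$ by inclusion--exclusion. By the law of large numbers, pairs of tied indices yield covariances and larger ties are negligible.

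For $u\neq w$ we have $Y_{uw}\approx\sqrt n\hat\rho_{\varphi(u)\varphi(w)}$. We also have $Y_{uw}\approx\E_0[Y_{uw}\mid\text{ranks}]$, since the right side is the normal scores statistic, whose variance tends to one \citep{HS}. All moments are bounded, so these substitutions may be made inside the product. This proves the claims about ranks and $T$. Finally, the $Y_{uu}$ are independent of each other and of $\hat X$, and $\E_0\He_k(Y_{uu};2)\to0$ for $k\geq1$. This proves the last claim.
\end{proof}

\begin{lemma}\label{lem:span}
Let $f=\bar f$ be invariant, with $\|f\|_2=O(1)$. For fixed $k$ we have $f_{<k}\approx\sum_Hc_H\Psi_H$, where the $c_H$ are bounded and $H$ ranges over $\emptyset$ and the loopless even graphs with $2|E|<k$.
\end{lemma}

\begin{proof}
The kernel $f_j\in(\mathbb R^m)^{\otimes j}\otimes(\mathbb R^n)^{\otimes j}$ is fixed by signed permutations in the first factor and by the orthogonal group in the second. The fixed space in the first factor has an orthonormal basis indexed by partitions of the slots into blocks of even size, with distinct blocks carrying distinct indices. The fixed space in the second is spanned by the tensors $\prod\delta_{i_si_t}$ indexed by pairings of the slots \citep{Weyl}. After normalization, these are within $o(1)$ of the orthonormal tensors in which distinct pairs carry distinct indices.

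A partition and a pairing together form an even graph, possibly with loops. This gives the expansion with loops allowed. By orthogonality, $c_H=\E_0[f\Psi_H]/\E_0\Psi_H^2+o(1)$. Since $f$ is a function of $\hat X$, Lemma~\ref{lem:replace} shows that $c_H\to0$ if $H$ has a loop.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LR}]
\emph{Step 1: the sums $t_H$ are bounded.} Let $t_H^\circ$ be the part of $t_H$ that comes from injective $\varphi$. Since $A$ has zero diagonal, $t_H(A)-t_H^\circ(A)$ is a finite sum of terms $m^{-j/2}t^\circ_{H'}(A)$, where $j\geq1$ and $H'$ is an even graph obtained by identifying nonadjacent vertices. As $D$ is independent of $X^{[n]}$,
\begin{equation}\label{condmean}
\E_\R[\tilde T_H\mid D]=(1+o(1))\,t_H^\circ(DAD).
\end{equation}
The law of $D_{pp}$ does not depend on $p$ or $\R$, and $D_{pp}\to1$ in every $L^k$. So H\"older's inequality gives
\begin{equation}\label{DAD}
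\E_\R|t_H^\circ(DAD)-t_H^\circ(A)|\leq o(1)\,t_H^\circ(|A|).
\end{equation}
By contiguity $\tilde T_H=O_P(1)$ under $\R$, so \eqref{condmean} is $O_P(1)$ by Lemma~\ref{lem:tools}(i). For a star, $t_H^\circ(|A|)=t_H^\circ(A)$, and \eqref{DAD} shows that this number is bounded. Identifying leaves of a star gives a star, so $t_H(A)=O(1)$ for all stars. Lemma~\ref{lem:trunc} now gives $t_H(|A|)=O(1)$ for all even graphs.

\emph{Step 2: the limit law under $\R$.} Assume $t_H(A)\to\theta_H$ for all $H$. By Step 1, $\E_\R[\tilde T_H\mid D]\to\theta_H$ in probability. For $H$ as in Lemma~\ref{lem:hermite}, the invariant statistic
\[
\tilde T_H-\prod_j\He_{k_j}(\tilde T_{H_j};\aut(H_j))
\]
is $o_P(1)$ under $H_0$, and hence under $\R$. By Lemma~\ref{lem:tools}(i), so is its conditional mean given $D$. Since $t_H$ is multiplicative over components,
\[
\E_\R\Big[\prod_j\He_{k_j}(\tilde T_{H_j};\aut(H_j))\Bigm|D\Big]\longrightarrow\prod_j\theta_{H_j}^{k_j}\quad\text{in probability}.
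\]
Let $\xi=(\xi_H)$ consist of independent $N(0,\aut(H))$ variables indexed by the connected even graphs. The method of moments, applied conditionally on $D$, shows that $(\tilde T_H)$ converges in law to $\xi+\theta$ under $\R$. By Lemma~\ref{lem:replace} and contiguity, so does $(T_H)$. With Lemma~\ref{lem:hermite} this proves (ii).

\emph{Step 3: no other statistic carries information.} Restrict $P_\R$ and $P_0$ to the invariant events determined by $n'$ samples, and let $L'$ be the density of the absolutely continuous part of the former with respect to the latter. By contiguity, $L'$ is uniformly integrable and the mass of the singular part tends to zero. Hence $L:=\E_0[L'\mid X^{[n]}]$ is uniformly integrable, and
\begin{equation}\label{change}
\E_\R[\phi]=\E_0[L\phi]+o(1)
\end{equation}
uniformly over invariant tests based on $n$ samples. We may pass to a subsequence on which $(L,(\Psi_H))$ converges in law under $H_0$ to $(L_\infty,\xi)$.

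We claim that $L_\infty$ is a function of $\xi$. Let $f=\min(L',M)$, and note that $f=\bar f$ because both laws are rotation invariant. Given $\epsilon>0$, uniform integrability and Lemma~\ref{lem:smooth}(i) let us choose $M$ and then $k$ so that
\[
\limsup\E_0\big|L-\E_0[f_{<k}\mid X^{[n]}]\big|\leq\epsilon .
\]
Apply Lemma~\ref{lem:span} to $f$, with $n'$ samples. Conditioning on $X^{[n]}$ turns the version of $\Psi_H$ for $n'$ samples into $\{(n)_{|E|}/(n')_{|E|}\}^{1/2}\Psi_H$. By Lemma~\ref{lem:hermite}, $\E_0[f_{<k}\mid X^{[n]}]$ is thus within $o(1)$ of a polynomial in finitely many connected $\Psi_H$, with bounded degree and coefficients. Let $Q$ be a limit point of these polynomials. Fatou's lemma gives $\E|L_\infty-Q(\xi)|\leq\epsilon$, which proves the claim.

For bounded Lipschitz functions $h$ of finitely many coordinates, \eqref{change}, Lemma~\ref{lem:replace} and Step 2 give $\E[L_\infty h(\xi)]=\E h(\xi+\theta)$. So $L_\infty$ is the density of the law of $\xi+\theta$ with respect to that of $\xi$. By the theorem of \citet{Kakutani}, such a density exists only if $\sigma^2=\sum\theta_H^2/\aut(H)$ is finite, and then $\log L_\infty\sim N(-\sigma^2/2,\sigma^2)$. With $c=\exp(\sigma z_\alpha-\sigma^2/2)$, \eqref{change} yields
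\[
\limsup\beta_n(\R)\leq c\alpha+\E(L_\infty-c)_+=\bar\Phi(z_\alpha-\sigma).
\]
The matching lower bound is trivial if $\sigma=0$. Otherwise it follows from (ii), using the tests \eqref{test} summed over connected graphs, at levels slightly below $\alpha$.
\end{proof}

\section{The reduction to stars and cycles}

In this section matrices are viewed as integral kernels on $L^2(\nu)$. We write $*$ for composition, $|B|_2=\|B\|_F/\sqrt m$ for the Hilbert--Schmidt norm and $|B|_{\rm op}=\|B\|/\sqrt m$ for the operator norm. We assume the hypotheses of Lemma~\ref{lem:reduce}. By multiplicativity,
\begin{equation}\label{summable}
1+\sum_{H\text{ even}}\frac{\theta_H^2}{\aut(H)}=\exp\Big(\sum_{H\text{ connected}}\frac{\theta_H^2}{\aut(H)}\Big)<\infty .
\end{equation}
We first show that a set of $O(\sqrt m)$ variables can have only negligible internal dependence, whether direct or through common neighbors.

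\begin{lemma}\label{lem:hubs}
If $S\subset[m]$ and $\nu(S)=O(1)$, then $|1_SA1_S|_2\to0$ and $|1_SA|_{\rm op}\to0$.
\end{lemma}

\begin{proof}
Let $W_{pq}$ be either $A_{pq}^2$ or $(A*A)_{pq}^2$. Since $|1_SA|_{\rm op}^2\leq|1_S(A*A)1_S|_2$, it suffices to show that $\iint_{S\times S}W\to0$ in both cases. Suppose this integral is bounded below along a subsequence. Enlarge $S$ so that $\nu(S)\geq1$, and let $p_1,p_2,\dots$ be independent uniform points of $S$. The integral $\iint W^2$ is of the form $t_H(A)$, so it is bounded. By the Paley--Zygmund inequality, $P(W_{p_1p_2}\geq c)\geq c$ for some $c>0$.

Fix a large $k$, and let $G$ be uniform among the simple graphs on $[k]$ with $2k$ edges. With probability at least $c/2$, a fraction at least $c/2$ of the pairs $i<j\leq k$ have $W_{p_ip_j}\geq c$. Given this, all edges of $G$ are such pairs with probability at least $(c/4)^{2k}$. Thus
\[
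\E\prod_{ij\in G}W_{p_ip_j}\geq c_1^k,
\]
where $c_1>0$ does not depend on $k$.

Form an even graph $H(G)$ by deleting the isolated vertices of $G$ and replacing each edge by a double edge in the first case, or by two paths of length two in the second. As $W\geq0$ and $\nu(S)\geq1$, the average of $t_{H(G)}(A)$ over $G$ is at least $c_1^k$. So the average of $\theta_{H(G)}^2$ is at least $c_1^{2k}$.

Given $H$, we count the pairs consisting of a graph $G$ and an isomorphism from $H$ to $H(G)$. There are at most $2^{5k}$ ways to choose the vertices of $H$ that come from $G$, and at most $k!$ ways to label them. This determines $G$, and determines the isomorphism up to two choices for each edge of $G$. Hence at most $2^{7k}k!/\aut(H)$ graphs $G$ give rise to $H$. There are at least $((k-1)/4)^{2k}$ graphs $G$ in all, so
\[
\sum_{H\text{ even}}\frac{\theta_H^2}{\aut(H)}\geq\frac{c_1^{2k}((k-1)/4)^{2k}}{2^{7k}k!}.
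\]
The right side is unbounded in $k$, contradicting \eqref{summable}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $H\notin\cH$ be connected. Call a vertex a \emph{leaf} if it has only one neighbor, \emph{thin} if it has degree two and two neighbors, and a \emph{branch vertex} otherwise. A leaf meets a multiple edge, so it is not adjacent to a thin vertex. If there were no branch vertex, $H$ would therefore be a multiple edge or a cycle. Let $u$ be a branch vertex. Since $H$ is not a star, $u$ has a neighbor that is not a leaf. Move to it, and continue through thin vertices until a branch vertex $w$ is reached. This path has length $l\geq1$, and $l\geq3$ if $w=u$.

Let $A_\Lambda$ be the truncation in Lemma~\ref{lem:trunc}, and let $S=\{p:d_1(p)>\eta\}$ for a fixed $\eta>0$. Then $\nu(S)=O(1)$. By Lemma~\ref{lem:ear}(iii), restricting $\varphi(u)$ and $\varphi(w)$ to $S$ changes $t_H(A_\Lambda)$ by at most $2\Lambda^{|E|}\sqrt\eta$. After this restriction, integrating out the inner vertices of the path produces the kernel $B=1_SA_\Lambda^{*l}1_S$.

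If $u\neq w$, replacing the path by one edge leaves a connected even graph. Lemma~\ref{lem:ear}(i) bounds the restricted integral by $\Lambda^{|E|}|B|_2$. For $l=1$ this tends to zero by Lemma~\ref{lem:hubs}. For $l\geq2$ we have $|B|_2\leq\Lambda^{l-1}|1_SA_\Lambda|_{\rm op}$.

If $u=w$, removing the closed path leaves a connected even graph containing $u$. Lemma~\ref{lem:ear}(ii) gives the bound $\Lambda^{|E|}\int|B_{pp}|\,d\nu(p)$. The last integral is at most the trace norm of $B$. Since $l\geq3$, this is again at most $\Lambda^{l-1}|1_SA_\Lambda|_{\rm op}$.

By Lemma~\ref{lem:hubs}, $|1_SA_\Lambda|_{\rm op}\leq|A-A_\Lambda|_2+o(1)$. In every case Lemma~\ref{lem:trunc} now gives, for every $k$,
\[
|\theta_H|\leq C_H\Lambda^{-1}+2\Lambda^{|E|}\sqrt\eta+C_k\Lambda^{2|E|-k}.
\]
Take $k>2|E|$, let $\eta\to0$, and then let $\Lambda\to\infty$.
\end{proof}

\section{The bounds for the critical sample size}

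\subsection{Proof of Theorem~\ref{thm:loc}(i)}
Let $Q$ be a uniform signed permutation matrix, with permutation $\pi$ and signs $s_p$. For any $m\times m$ matrix $B$ put
\[
\cE(B):=\E\exp\langle B,QBQ'\rangle .
\]
The $k$th moment of $\langle B,QCQ'\rangle$ is the inner product of the projections of $B^{\otimes k}$ and $C^{\otimes k}$ onto the tensors fixed by signed permutations. Hence $\cE(tB)$ increases with $t\geq0$, and $\E\exp\langle B,QCQ'\rangle\leq\{\cE(B)\cE(C)\}^{1/2}$. H\"older's inequality with four factors then gives
\begin{equation}\label{holder}
\cE(B+C)\leq\{\cE(2B)\cE(2C)\}^{1/2}.
\end{equation}
We will bound $\cE(B)$ in terms of $\cE$ at a Gram matrix of quadratically smaller norm, and then solve the resulting inequality.

\emph{Step 1: decoupling.} Let $B$ be symmetric with zero diagonal and $\N_1(B)\leq K$. We claim that there are a matrix $U$ and a constant $t_K$ with
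\begin{equation}\label{step1}
\|U\|_F^2\leq K^2m,\qquad \N_2(U)\leq c_4\N_2(B),\qquad \cE(B)\leq\cE(t_KU'U/\sqrt m).
\end{equation}
Every principal submatrix of $B$ has a row of norm at most $K$. Put such a row last, delete it, and repeat. After this relabeling, $B=U+U'$, where $U$ is strictly lower triangular with rows of norm at most $K$. (Arboricity plays a similar role in \citealp{CNL}.) Lemma~\ref{lem:tools}(iii), applied to $B$ with the columns outside $S$ set to zero, gives the bound on $\N_2(U)$. By \eqref{holder}, $\cE(B)\leq\cE(2U)$.

Let $J$ be a uniform subset of $[m]$ of size $\lceil m/2\rceil$. For $p\neq q$, $\omega:=P(p\in J,\,q\notin J)\geq1/4$. By Jensen's inequality,
\[
\cE(2U)\leq\E\exp\Big(\frac4\omega\sum_{p\in J}s_pM_{p\pi(p)}\Big),\qquad M_{pp'}:=\sum_{q\notin J}s_qU_{pq}U_{p'\pi(q)} .
\]
Here $|M_{pp'}|\leq K^2$ for all $p,p'\in[m]$. Condition on $J$ and on $(\pi,s)$ outside $J$. Averaging over the remaining signs gives at most $\exp(128\sum_{p\in J}M_{p\pi(p)}^2)$. Averaging over the rest of $\pi$ with Lemma~\ref{lem:perm} gives at most $\exp(t_K^2\|M\|_F^2/m)$, for a constant $t_K$. Finally,
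\[
\|M\|_F^2=\sum_{q,r\notin J}s_qs_r(U'U)_{qr}(U'U)_{\pi(q)\pi(r)}.
\]
This is at most the average of $\langle U'U,QU'UQ'\rangle$ over the signs in $J$, because the additional diagonal terms are nonnegative. Jensen's inequality completes the proof of \eqref{step1}.

\emph{Step 2: the Gram matrix.} Let $U$ be any matrix with $\|U\|_F^2\leq K^2m$ and $\N_2(U)\leq1$. Let $G=U'U/\sqrt m$, and let $G^\circ$ be its off-diagonal part. Then, for $t>0$,
\begin{equation}\label{step2}
\max\{\N_1(G^\circ),\N_2(G^\circ)\}\leq2\N_2(U)^2,\qquad \cE(tG)\leq C_{t,K}\,\cE(2tG^\circ)^{1/2}.
\end{equation}
Indeed, $\|G_{SS}\|_F=\|U_{\cdot S}\|_4^2/\sqrt m\leq\N_2(U)^2|S|^{1/2}$, and in particular $0\leq G_{pp}\leq\N_2(U)^2$. Also $\|G_{\cdot S}\|_4\leq\|U\|\|U_{\cdot S}\|_4/\sqrt m$, with $\|U\|\leq\|U\|_4\leq\N_2(U)\sqrt m$. These give the first bound. For the second, use \eqref{holder} and apply Lemma~\ref{lem:perm} to the diagonal part, noting that $(\tr G)^2/m\leq K^4$.

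\emph{Step 3: closing the recursion.} Let $\cE_*$ be the supremum of $\cE(B)$ over symmetric $B$ with zero diagonal and $\N_1(B),\N_2(B)\leq r$. It is finite for each $m$. Choose an absolute constant $r\in(0,1]$ with $c_4r\leq1$ and $4t_1c_4^2r^2\leq r$. Then \eqref{step1} and \eqref{step2} give $\cE_*\leq C\cE_*^{1/2}$, so $\cE_*\leq C^2$ for all $m$.

Fix $K$ and $t$. It now follows from \eqref{step2} that $\cE(tU'U/\sqrt m)=O(1)$ if $\|U\|_F^2\leq K^2m$ and $\N_2(U)$ is small enough. By \eqref{step1}, $\cE(B)=O(1)$ if $B$ is as in Step 1 and $\N_2(B)$ is small enough.

\emph{Step 4: the second moment.} We have $\|\Delta\|\leq\delta\sqrt\kappa\leq1/2$ for small $\delta$. Let $L$ be the likelihood ratio, for $2n$ samples, of the mixture of the laws with covariance $Q\R Q'$. A Gaussian integral gives
\[
\E_0L^2=\E\det(\Id-\Delta Q\Delta Q')^{-n}.
\]
If $\|M\|\leq1/4$, then $-\log\det(\Id-M)\leq\tr M+\|M\|_F^2$. Therefore
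\begin{align*}
\E_0L^2&\leq\E\exp\Big(\langle A,QAQ'\rangle+\frac1n\langle A'A,QA'AQ'\rangle\Big)\\
&\leq\big\{\cE(\sqrt2A)\,\cE(\sqrt{2\kappa}\,A'A/\sqrt m)\big\}^{1/2}.
\end{align*}
By Step 3 this is bounded if $\delta$ is small. Every invariant test based on $2n$ samples then has $\E_\R[\phi]=\E_0[L\phi]\leq C\sqrt{\E_0[\phi]}$, so the sequence is subcritical. \qed

\subsection{Proof of Theorem~\ref{thm:loc}(ii)}
Suppose $\err_n(\R)$ is bounded below along a subsequence. By Lemma~\ref{lem:01}, contiguity holds there at every $\tau<1$. Lemma~\ref{lem:LR}, with $\lceil n/2\rceil$ in place of $n$, gives $\|A\|_F^2=O(m)$, and so $\|\Delta\|_F=O(1)$.

Take three disjoint subsamples $X^{(1)},X^{(2)},X^{(3)}$ of size $n_0=\lfloor n/4\rfloor$. Let $D$ be the diagonal matrix of inverse root mean squares of the rows of $X^{(3)}$, and put $Y^{(j)}=n_0^{-1}DX^{(j)}X^{(j)\prime}D$. Since $m\leq\kappa n$, we have $\|D-\Id\|=o_P(1)$ under both hypotheses. For large $C$, the event $\Omega=\{\|D\|\leq2,\ \|X\|\leq C\sqrt n\}$ has null probability tending to one.

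We will find a set $S$, a threshold $u$, and a polynomial $f$ of degree at most two in $Y^{(1)},Y^{(2)}$ that is unchanged by signed permutations of $S^c$. With $x=2|S|\log(2m)$, they will satisfy
\begin{equation}\label{scan}
P_0(|f|>u,\ \Omega)\leq2e^{-x},\qquad \E_\R[f\mid D]/u\to\infty\ \text{in probability}.
\end{equation}
Such an $f$ has at most $(2m)^{|S|}$ images under signed permutations. Reject if one of them exceeds $u$ in absolute value. This test is invariant, and its size tends to zero by a union bound. Its power is bounded below by Lemma~\ref{lem:tools}(i). This contradicts contiguity at $\tau=3/4$. After passing to a subsequence, there are two cases.

\emph{Case 1: $\N_1(A)^2/\log m\to\infty$.} Let $S$ attain $\N_1(A)$, and put
\[
f=\langle\Delta_{SS},Y^{(1)}_{SS}\rangle/\|\Delta_{SS}\|_F .
\]
Then $\E_\R[f\mid D]=(1+o_P(1))\|\Delta_{SS}\|_F$. Under $H_0$ and given $D$ with $\|D\|\leq2$, $f$ is a Gaussian quadratic form with trace zero, Frobenius norm $O(n^{-1/2})$ and operator norm $O(n^{-1})$. We have $x/n=o(\|\Delta_{SS}\|_F^2)=o(1)$. So Lemma~\ref{lem:tools}(ii) gives \eqref{scan} with $u=C\sqrt{x/n}$.

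\emph{Case 2: $\N_1(A)^2=O(\log m)$ and $\N_2(A)^2/\log m\to\infty$.} Let $S$ attain $\N_2(A)$. The quantity $\|A_{SS}\|_4^4\leq\|A_{SS}\|_F^2\|A\|_F^2=O(m|S|\log m)$ is negligible compared with $\|A_{\cdot S}\|_4^4$. Hence $G:=\Delta_{SS^c}\Delta_{S^cS}$ satisfies $\|G\|_F\sim\N_2(A)^2\sqrt{m|S|}/n$. Put
\[
f=\langle G,Y^{(1)}_{SS^c}Y^{(2)}_{S^cS}\rangle/\|G\|_F .
\]
Since $\|(D\Delta D-\Delta)_{SS^c}\|_4=o_P(1)\|\Delta_{SS^c}\|_4$, we have $\E_\R[f\mid D]=(1+o_P(1))\|G\|_F$. Moreover,
\[
f=\sum_{q\notin S}D_{qq}^2X_q^{(1)}MX_q^{(2)\prime},\qquad M:=\frac{X_S^{(1)\prime}D_{SS}GD_{SS}X_S^{(2)}}{n_0^2\|G\|_F},
\]
and $\|M\|_F=O(1/n)$ on $\Omega$. Under $H_0$, condition on $D$ and on the rows in $S$. Then $f$ is a quadratic form with trace zero, Frobenius norm $O(\sqrt m/n)$ and operator norm $O(1/n)$. Lemma~\ref{lem:tools}(ii) gives \eqref{scan} with $u=C\sqrt{m|S|}\,(\log m)/n$. \qed

\section{Conclusion}

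Below the critical sample size, testing independence against any correlation matrix reduces to a normal shift problem whose coordinates are indexed by stars and cycles. Rao's statistic is the first coordinate, and Corollary~\ref{cor:rao} says exactly when the others can be ignored.

Three questions remain open. We have not described the envelope at $\tau=\tau_*$ itself. Theorem~\ref{thm:loc} leaves a logarithmic gap, which cannot be closed in terms of $n_*(\R)$ alone: equicorrelation is detectable once $n/n_*(\R)\to\infty$, whereas a single correlated pair requires $n$ of order $n_*(\R)\log m$. Finally, Theorem~\ref{thm:loc}, unlike Theorem~\ref{thm:main}, assumes that $m/n$ is bounded.

\appendix
\section{Technical tools}

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item On polynomials of degree at most $k$ in jointly normal variables, the $L^p$ norms, $1\leq p<\infty$, are equivalent, with constants depending only on $k$ and $p$. Moreover $P(|f|\geq\|f\|_2/2)\geq c_k>0$. Hence, if $f$ is such a polynomial conditionally on $D$, then $P(|\E[f\mid D]|>2t)\leq P(|f|>t)/c_k$.
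\item If $\zeta$ is a standard normal vector and $\tr B=0$, then for all $x>0$,
\[
P\big(|\zeta'B\zeta|>C(\|B\|_F\sqrt x+\|B\|x)\big)\leq2e^{-x},
\]
where $C$ is an absolute constant.
\item The strictly lower triangular part $U$ of a square matrix $B$ satisfies $\|U\|_4\leq c_4\|B\|_4$, where $c_4$ is an absolute constant.
\end{enumerate}
\end{lemma}

Part (i) is hypercontractivity together with the Paley--Zygmund inequality \citep[Chapters 5 and 6]{Janson97}. Part (ii) is the Hanson--Wright inequality \citep{RuV}. Part (iii) is Matsaev's theorem \citep[Chapter III]{GK}.

\begin{lemma}\label{lem:perm}
If $0\leq x_{ij}\leq K$ and $\pi$ is a uniform permutation of $[l]$, then
\[
\E\exp\Big(\sum_ix_{i\pi(i)}\Big)\leq\exp\Big(\frac{e^{K+1}}l\sum_{i,j}x_{ij}\Big).
\]
\end{lemma}

\begin{proof}
Put $y_{ij}=e^{x_{ij}}-1\leq e^Kx_{ij}$, and expand $\prod_i(1+y_{i\pi(i)})$. The terms of degree $k$ have total mean at most $(\sum y_{ij})^k/\{k!\,(l)_k\}$, and $(l)_k\geq(l/e)^k$.
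\end{proof}

For $\Lambda\geq1$, call a symmetric kernel $B$ \emph{$\Lambda$-bounded} if $\max|B_{pq}|$, $\max_p\int B_{pq}^2\,d\nu(q)$ and $|B|_2$ are all at most $\Lambda$.

\begin{lemma}\label{lem:ear}
Let $H$ be a connected even graph with a symmetric kernel $B^a$ on each edge $a$, and let $F(\varphi)=\prod_a|B^a_{\varphi(a^-)\varphi(a^+)}|$.
\begin{enumerate}
\item If all kernels other than $B^{a_0}$ are $\Lambda$-bounded, then $\int F\,d\nu^V\leq\Lambda^{|E|}|B^{a_0}|_2$.
\item If all kernels are $\Lambda$-bounded, then the integral of $F$ with one vertex held fixed is at most $\Lambda^{|E|}$.
\item Suppose all kernels are $\Lambda$-bounded and $|B^a|\leq|A|$. If $u$ has degree at least four and at least two neighbors, then the integral of $F$ over $\{d_1(\varphi(u))\leq\eta\}$ is at most $\Lambda^{|E|}\sqrt\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge of an even graph lies on a cycle. So $H$ can be built from any vertex or cycle by successively attaching \emph{ears}. These are paths, possibly closed, whose endpoints are old and whose inner vertices are new. The first ear can begin with any unused edge that meets the starting subgraph.

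Consider an ear of length $l$ with $\Lambda$-bounded kernels and fixed endpoints. Its integral over the inner vertices is at most $\Lambda^l$, by the Cauchy--Schwarz inequality. If $l\geq2$ and the ear starts at $p$ with the kernel $B$, the integral is also at most $\Lambda^l(\int B_{pq}^2\,d\nu(q))^{1/2}$. The integral over a whole cycle is at most the product of the Hilbert--Schmidt norms of its kernels.

Now integrate the ears in reverse order. Starting from a cycle through $a_0$ gives (i), and starting from the fixed vertex gives (ii). For (iii), start from a shortest cycle through $u$. If $u$ meets a multiple edge, this cycle contains only one neighbor of $u$. Otherwise $u$ has at least four neighbors and the cycle contains only two, since a third would provide a shortcut. In both cases a neighbor is missed. So we can take the first ear to start at $u$ and have length at least two.
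\end{proof}

\begin{lemma}\label{lem:trunc}
Suppose $t_H(A)=O(1)$ for every star. Let $A_\Lambda$ be obtained from $A$ by setting $A_{pq}$ to zero whenever $\max\{|A_{pq}|,d_1(p),d_1(q)\}>\Lambda$. For all $\Lambda$ above some constant, $A_\Lambda$ is $\Lambda$-bounded, $|A-A_\Lambda|_2\leq C_k\Lambda^{-k}$ for every $k$, and
\[
|t_H(A)-t_H(A_\Lambda)|\leq t_H(|A|)-t_H(|A_\Lambda|)\leq C_H\Lambda^{-1}
\]
for every connected even graph $H$. In particular, $t_H(|A|)=O(1)$ for every even graph.
\end{lemma}

\begin{proof}
The first claim holds because $|A|_2=O(1)$. The second follows from
\[
|A-A_\Lambda|_2^2\leq\Lambda^{-2k}\int\big(d_{k+1}+2d_1^{2k+1}\big)\,d\nu .
\]
Changing one edge at a time and using Lemma~\ref{lem:ear}(i), we get
\[
t_H(|A_{2\Lambda}|)-t_H(|A_\Lambda|)\leq|E|(2\Lambda)^{|E|}|A-A_\Lambda|_2\leq C\Lambda^{-1}.
\]
Summing over $\Lambda,2\Lambda,4\Lambda,\dots$ gives the second displayed inequality of the lemma. The first holds because truncation only deletes terms of $t_H(A)$. Finally, $t_H(|A_\Lambda|)\leq\Lambda^{|E|+1}$ by Lemma~\ref{lem:ear}(i), and $t_H$ is multiplicative over components.
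\end{proof}

\end{document}
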